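# An exact stability criterion for monotone processor-sharing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of queues in which each service rate is bounded and nonincreasing in the lengths of the other queues. Hansen, Reynolds and Zachary gave a recursive stability test that adds one class at a time. It can be inconclusive when the classes are not ordered by priority. We give a necessary and sufficient condition for exponential ergodicity of every such network, with no regularity assumption. For piecewise constant rates, and for slowly varying semialgebraic rates, the same condition determines the region of positive recurrence up to its boundary, in every dimension. We also disprove the conjecture of Hansen, Reynolds and Zachary that the equality case of their test is unstable.

## 1. Introduction

### 1.1 The model

Let $R$ be a set of $d$ classes. The Markov chain $X$ on $\mathbb Z_+^R$ jumps from $n$ to $n+e_r$ at rate $\lambda_r>0$, and to $n-e_r$ at rate $\phi_r(n)$. We assume throughout that $0\le\phi_r\le M$, that $\phi_r(n)=0$ when $n_r=0$, and that

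$$\phi_r(n)\text{ is nonincreasing in }n_s\text{ for every }s\ne r. \tag{1}$$

We call $X$ a *monotone network*. In the notation of [1], $\lambda_r=\nu_r$ and $\phi_r=\mu_rb_r$.

A chain is *stable* if it has a stationary distribution. It is *exponentially stable* if the return time to some state has an exponential moment. For irreducible networks these notions are positive recurrence and exponential ergodicity.

For $S\subseteq R$ put $T=R\setminus S$, and write states as $(u,z)\in\mathbb Z_+^S\times\mathbb Z_+^T$. The notation $z\to\infty$ means that **every** coordinate of $z$ tends to infinity. By (1), the limits

$$\phi^S_s(u)=\lim_{z\to\infty}\phi_s(u,z),\qquad s\in S,$$

exist. They define a monotone network $X^S$ on $\mathbb Z_+^S$. We call $S$ (exponentially) stable if $X^S$ is, and then write $\pi^S$ for its stationary law. The empty set is exponentially stable by convention, and $X^R=X$.

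### 1.2 Previous results

Hansen, Reynolds and Zachary [1, Theorem 3.1] assume in addition that $\phi_r$ is nondecreasing in $n_r$. For a stable set $S$ and $r\notin S$, put

$$m_r^S=\sum_u\pi^S(u)\lim_{k\to\infty}\phi_r^{S\cup\{r\}}(u,k). \tag{2}$$

They prove that $S\cup\{r\}$ is stable if $m_r^S>\lambda_r$ and unstable if $m_r^S<\lambda_r$. They conjecture instability at equality. They also note that the test can fail to start, as it does for fair sharing between two classes.

The strongest general result I know under (1) is due to Borst, Jonckheere and Leskelä [2]. They remove monotonicity in $n_r$, using lower limits, and show that the one-class-at-a-time test is sharp up to the boundary when $\phi$ has *uniform limits at infinity*. That hypothesis excludes even $\phi_r(n)=n_r/\sum_s n_s$. They pose the case without uniform limits as an open problem [2, Section 6].

For 0-homogeneous rates, not necessarily monotone, Jonckheere and Shneer [3] give conditions in terms of a differential equation when the drift is smooth. For discontinuous drifts they give sufficient conditions, which are sharp for piecewise constant drifts in dimension two. There are also results for particular families, such as fair sharing [4] and wireless interference models [5, 6].

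### 1.3 New results

Let $S\ne R$ be stable and write $\xi=X^S$. For a finite box $B=[x,y]\subset\mathbb Z_+^T$, consider the chain $(\xi,Z)$ in which $Z_r$ has arrival rate $\lambda_r$ and departure rate $\phi_r(\xi,Z)$, and jumps of $Z$ out of $B$ are suppressed. We call it the chain *confined to $B$*. It has a unique stationary law $\pi_B$.

Write $\mathbf 1$ for the all-ones vector and $\mathbb I$ for an indicator. Define

$$J_r(x,L)=\pi_{[x,\,x+L\mathbf 1]}\big(\phi_r\,\mathbb I\{z_r=x_r\}\big),\qquad 
\Gamma_S=\lim_{L\to\infty}\ \liminf_{x\to\infty}\ \max_{r\in T}J_r(x,L).$$

Thus $J_r(x,L)$ is the rate of unused service of class $r$ when $x$ customers are made permanent and each class in $T$ has room for $L$ more. The limit in $L$ exists by monotonicity (Section 2).

**Theorem 1.** *Let $X$ be any monotone network.*

*(a) If $S\ne R$ is stable and $\Gamma_S>0$, then some $S'\supsetneq S$ is stable. If $S$ is exponentially stable, $S'$ can be taken exponentially stable.*

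*(b) $X$ is exponentially stable if and only if $\Gamma_S>0$ for every stable $S\ne R$. It suffices to check the exponentially stable sets $S$.*

The criterion is often explicit. Call $\phi$ *slowly varying at $S$* if $\phi_r(u,z+e_s)-\phi_r(u,z)\to0$ as $z\to\infty$, for each fixed $u$ and all $r,s\in T$. Put

$$\gamma_S=\liminf_{z\to\infty}\ \max_{r\in T}\Big(\sum_u\pi^S(u)\,\phi_r(u,z)-\lambda_r\Big).$$

**Theorem 2.** *Let $S\ne R$ be stable.*

*(a) For every $r\in T$, $\ \Gamma_S\ge\sum_u\pi^S(u)\liminf_{z\to\infty}\phi_r(u,z)-\lambda_r$.*

*(b) If $\phi$ is slowly varying at $S$, then $\Gamma_S=\max(\gamma_S,0)$.*

The tests of [1, 2] need one fixed class to be adequately served when the others are saturated. In $\Gamma_S$ and $\gamma_S$, the adequately served class may depend on the state.

Call $\phi$ *regular at $S$* if at least one of the following holds.

* **(R1)** For all $u$ and $r\in T$, $\phi_r(u,z)$ has a limit as $z\to\infty$.
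* **(R2)** For all $u$ and $r\in T$, $\phi_r(u,\cdot)$ agrees at the integer points of $[1,\infty)^T$ with a semialgebraic function $f$ on $[1,\infty)^T$ such that $f(z)-f(z')\to0$ as $z\to\infty$ with $\|z-z'\|_\infty\le1$.
* **(R3)** $\phi(n)$ depends only on the signs of finitely many affine functions of $n$ with integer coefficients.

Conditions (R1) and (R2) imply slow variation. Condition (R3) allows discontinuous rules, such as thresholds and comparisons of queue lengths.

**Theorem 3.** *(a) Suppose $S\ne R$ is stable, $\phi$ is regular at $S$, and $\Gamma_S=0$. Then the network is transient for every arrival vector $\lambda'\ge\lambda$ with $\lambda'_r>\lambda_r$ for all $r\in T$.*

*(b) If $S\neq R$ is stable, (R1) or (R2) holds, and $\gamma_S<0$, then $X$ is transient.*

*(c) Suppose $\phi$ is regular at every $S\neq R$. Let $\mathcal E\subseteq(0,\infty)^R$ be the set of arrival vectors satisfying the criterion of Theorem 1(b). The network is exponentially stable on $\mathcal E$ and transient outside $\overline{\mathcal E}$, and $\partial\mathcal E$ has Lebesgue measure zero.*

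These results contain [1, Theorem 3.1]. Indeed, in the network $X^{S\cup\{r\}}$ we have $T=\{r\}$, and under the hypotheses of [1] condition (R1) holds with $\gamma_S=m_r^S-\lambda_r$. In the same way, Theorems 1(a) and 2(a) contain the sufficient condition of [2, Theorem 2]. Whenever either recursion proves stability starting from $S=\emptyset$, we obtain exponential stability.

**Theorem 4.** *Under the hypotheses of [1, Theorem 3.1], suppose $m_r^S=\lambda_r$. Then $S\cup\{r\}$ is never exponentially stable. It can, however, be stable, so the conjecture in [1] is false.*

We do not classify positive recurrence on $\partial\mathcal E$. Some regularity is needed in Theorem 3. For example, take a single queue with service rate $1$ on the intervals $[2^k,2^k+k]$ and $3$ at all other positive states. For every $\lambda\in[1,3)$ it is stable and has $\Gamma_\emptyset=0$.

**Methods and credit.** Saturated subsystems are used as in [1, 2]. The monotone path in Section 3 is a stochastic analogue of the $\Omega$-paths of deterministic small-gain theory [7]. Harris's inequality [8] turns information about single coordinates on this path into a return-time bound. The main new device is a rank-weighted Lyapunov function, whose upward increments are bounded whatever the shape of the path. Theorem 3 uses sprinkling, an idea from percolation.

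## 2. Preliminaries

Write $\Lambda=\sum_r\lambda_r$, $\lambda_{\min}=\min_r\lambda_r$ and $|z|=\sum_r z_r$. Let $\mathbf 1_U$ be the indicator vector of a set $U$.

**Coupling.** All chains are driven by the same Poisson points. Class $r$ has arrival points at rate $\lambda_r$. It has service points at rate $M$, carrying independent uniform marks in $[0,M]$. A service point attempts a departure if its mark is below the current departure rate.

The order between two chains can break only in a coordinate where they agree. In such a coordinate, (1) gives the smaller state the larger departure rate. Hence a chain increases pathwise if we raise its initial state, raise the floor or ceiling of its box, or lower its departure rates. Stationary laws are ordered accordingly.

The function $\phi_r\mathbb I\{z_r=x_r\}$ is nonincreasing on $\{z_r\ge x_r\}$. Therefore

$$J_r(x,L)\text{ is nonincreasing in }L\text{ and in each }x_s,\ s\ne r. \tag{3}$$

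Also $J_r(x,L)=0$ if $x_r=0$.

**Stationary laws.** In all our chains each state leads, by arrivals, to every larger state. So a stationary law, if it exists, is unique, and its support is an increasing set. This support can be entered from any state by a bounded number of arrivals, so the chain converges to the stationary law from every initial state (compare [2, Proposition 2]). The law $\pi_B$ exists by tightness. Existence of an exponential moment for the return time does not depend on the state chosen in the support.

**Lemma 5.** *A network $Y$ dominated in the above coupling by an (exponentially) stable chain $Y'$ is (exponentially) stable.*

*Proof.* Start both at a positive recurrent state $y$ of $Y'$. At each return of $Y'$ to $y$ we have $Y\le y$. With probability bounded below, consecutive arrivals then take $Y$ to $y$ before the next return of $Y'$. So the return time of $Y$ is at most a sum of i.i.d. cycle lengths of $Y'$, whose number is a stopping time with a geometric tail. ∎

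**Lemma 6.** *Consider a sequence of our chains on $\mathbb Z_+^S\times[0,L]^T$, or on boxes increasing to this set. Suppose the rates converge pointwise and the $S$-marginals of the stationary laws are stochastically dominated by $\pi^S$. Then the stationary laws converge in total variation to that of the limit chain.*

*Proof.* The laws are tight. Each balance equation has finitely many terms, so every subsequential limit is stationary for the limit chain, whose rates are bounded. That chain has at most one stationary law. ∎

**Lemma 7.** *If $E_1,\dots,E_k$ are decreasing events, then $\pi_B(\bigcap_i E_i)\ge\prod_i\pi_B(E_i)$.*

*Proof.* Harris [8] proved that a monotone continuous-time chain on a finite partially ordered set, all of whose jumps are between comparable states, preserves positive correlations. Apply this at time $t$, from a deterministic initial state, with $\xi$ also confined to $[0,N]^S$. Let $N\to\infty$ and then $t\to\infty$. ∎

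## 3. The key proposition

Fix a stable set $S\neq R$ and let $\xi=X^S$.

**Proposition 8.** *For every $\varepsilon>0$ there is an $L$, depending only on $\varepsilon$, $M$, $\lambda$ and the law of $\xi$, with the following property.*

*Let $\emptyset\ne I\subseteq T$. Let $(\xi,Z)$ be a monotone network on $\mathbb Z_+^S\times\mathbb Z_+^I$ in which class $r\in I$ has arrival rate $\lambda_r$ and departure rate $\psi_r(u,z)\le M$. Define $\pi_B$ and $J_r$ using $\psi$, and suppose that*

$$\max_{r\in I}J_r(x,L)\ge\varepsilon\qquad\text{for all }x\in\mathbb Z_+^I\setminus\{0\}. \tag{4}$$

*Then $(\xi,Z)$ is stable. It is exponentially stable if $\xi$ is.*

### Step 0: constants

Let $o$ be a minimal element of the support of $\pi^S$. Put

$$p=\pi^S(o)\min\Big(1,\frac{\varepsilon}{M+\Lambda}\Big)^d,\qquad h=\frac1{p\lambda_{\min}},\qquad K=4\Lambda h\ge4,\qquad \delta=\frac1{4K^d}.$$

Let $A(t)$ count the arrival points of all classes in $(0,t]$. Start $\xi$ at $o$, and define

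$$t_0=0,\qquad t_i=\inf\{t\ge t_{i-1}+1:\xi_t=o\},\qquad \alpha_i=1+A(t_i)-A(t_{i-1}).$$

The pairs $(t_i-t_{i-1},\alpha_i)$ are i.i.d. and integrable. They have exponential moments if $\xi$ is exponentially stable. If $S=\emptyset$, then $t_i=i$.

We claim that there is a $k_0$ such that every stopping time $H$ with $\mathbf EH\le h$ admits a $k\in\{1,\dots,k_0\}$ with

$$\mathbf E[1+A(t_k);\,H>t_k]\le\delta/2. \tag{5}$$

Indeed, $t_i\ge i$, and $\alpha_i$ is independent of $\{H>t_{i-1}\}$. So for any $c>0$ the left side is at most

$$ck\,\mathbf P(H>k)+\sum_{i\le k}\mathbf P(H>t_{i-1})\,\mathbf E[\alpha_1;\alpha_1>c]
\le ck\,\mathbf P(H>k)+(1+h)\,\mathbf E[\alpha_1;\alpha_1>c].$$

Choose $c$ to make the last term at most $\delta/4$. Since $\sum_{k\ge1}\mathbf P(H>k)\le h$,

$$\min_{k\le k_0}k\,\mathbf P(H>k)\le h\Big/\sum_{k\le k_0}\frac1k .$$

The harmonic series diverges, so a large $k_0$ proves the claim.

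Finally, choose $L\ge1$ so that

$$\mathbf E[1+A(t_{k_0});\,A(t_{k_0})\ge L]\le\delta/2. \tag{6}$$

### Step 1: a monotone path

Fix $N$, and let $(\xi,Z^N)$ be the chain confined to $[0,N]^I$. All estimates will be uniform in $N$.

Put $m=N|I|$ and $\sigma(m)=N\mathbf 1$. Given $\sigma(j)\ne0$, use (4) to choose a class $r(j)$ with

$$J_{r(j)}(\sigma(j),L)\ge\varepsilon.$$

Necessarily $\sigma_{r(j)}(j)>0$. Set $\sigma(j-1)=\sigma(j)-e_{r(j)}$. The path ends at $\sigma(0)=0$.

### Step 2: descending one step of the path

**Claim.** Let $\xi_0=o$. For each $j\in\{1,\dots,m\}$ there are a stopping time $\tau\le t_{k_0}$ and an event $F$ such that

$$\xi_\tau=o,\qquad \mathbf E\tau\le h,\qquad \mathbf EA(\tau)\le K/4,\qquad \mathbf E[1+A(\tau);F]\le\delta, \tag{7}$$

and such that, outside $F$, $Z_0^N\le\sigma(j)$ implies $Z^N_\tau\le\sigma(j-1)$.

To prove this, put $x=\sigma(j-1)$, $U=\{s\in I:x_s<N\}$ and $B=[x,x+L\mathbf 1_U]$.

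For $s\in U$, let $i\ge j$ be the least index with $r(i)=s$. Then $\sigma(i)\ge x$ and $\sigma_s(i)=x_s+1$. The function

$$f(u,z)=M\,\mathbb I\{z_s\le x_s\}+\psi_s(u,z)\,\mathbb I\{z_s=x_s+1\}$$

is nonincreasing. The floor and ceiling of $B$ are at most those of $[\sigma(i),\sigma(i)+L\mathbf 1]$. Hence

$$\varepsilon\le J_s(\sigma(i),L)=\pi_{[\sigma(i),\sigma(i)+L\mathbf 1]}(f)\le\pi_B(f)=(M+\lambda_s)\,\pi_B(z_s=x_s).$$

The last equality is the balance of stationary flow between $z_s=x_s$ and $z_s=x_s+1$.

The events $\{z_s=x_s\}$ and $\{u\le o\}$ are decreasing on $\mathbb Z_+^S\times B$, and $\{u\le o\}=\{u=o\}$ up to a $\pi_B$-null set. Lemma 7 gives $\pi_B(o,x)\ge p$.

Run the chain confined to $B$ from $(o,\sigma(j))=(o,x+e_{r(j)})$, and let $H$ be its hitting time of $(o,x)$. In stationarity, excursions from $(o,x)$ that begin with an arrival of class $r(j)$ occupy a fraction $\pi_B(o,x)\lambda_{r(j)}\mathbf EH$ of the time. This fraction is at most $1$, so $\mathbf EH\le h$.

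Take $k$ from (5), and set

$$\tau=H\wedge t_k,\qquad F=\{H>t_k\}\cup\{A(t_{k_0})\ge L\}.$$

Then (7) follows from (5), (6) and $\mathbf EA(\tau)=\Lambda\mathbf E\tau$.

Outside $F$, the chain confined to $B$ suppresses no arrival of a class in $U$ up to time $\tau$. Its coordinates in $I\setminus U$ are fixed at $N$. It therefore dominates $(\xi,Z^N)$ up to time $\tau=H$, when it equals $(o,x)$. This proves the claim.

### Step 3: a rank-weighted Lyapunov function

For $v\in\{0,\dots,m\}^I$ define

$$n_i(v)=\#\{s\in I:v_s\ge i\},\qquad C(v)=\sum_{1\le i\le m:\ v_{r(i)}\ge i}K^{\,d-n_i(v)}.$$

Class $s$ contributes exactly $\sigma_s(v_s)$ terms to this sum, and each term lies in $[1,K^d]$.

Say that $v$ *covers* $z$ if $z_s\le\sigma_s(v_s)$ for all $s$. For $z\in[0,N]^I$ put

$$W(z)=\min\{C(v):v\text{ covers }z\}.$$

Suppose $v$ covers $z$, and we raise each $v_s$ by the least amount needed to cover $z'$. This creates at most $\sum_s(z'_s-z_s)^+$ new terms. It increases no old term, because the counts $n_i$ can only grow. Consequently

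$$W(z')\le W(z)+K^d\sum_s(z'_s-z_s)^+,\qquad 0\le W(z)\le K^d|z|. \tag{8}$$

Now start from $(o,z)$ with $z\ne0$. Among the minimisers defining $W(z)$, choose $v$ with $j=\max_sv_s$ as small as possible. Then $j\ge1$ and $z\le\sigma(j)$. Let $G=\{s:v_s=j\}$ and $g=|G|$.

Obtain $v^-$ from $v$ by lowering the entries in $G$ to $j-1$. This leaves $n_i$ unchanged for $i<j$. If $r(j)\notin G$, then $v^-$ would cover $z$ at the same cost, contrary to the choice of $v$. So $r(j)\in G$, and

$$C(v^-)=W(z)-K^{d-g}.$$

Take $\tau$ and $F$ from Step 2 for this $j$. Outside $F$ we have $Z_\tau^N\le\sigma(j-1)$, so $v^-$ covers the coordinates of $Z^N_\tau$ in $G$. Raise the other entries of $v^-$ minimally to cover $Z_\tau^N$. They remain at most $j-1$.

This creates at most $A(\tau)$ new terms. Each new term has $n_i\ge g+1$, since the count includes all of $G$ and the class being raised. Thus, outside $F$,

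$$W(Z_\tau^N)-W(z)\le-K^{d-g}+K^{d-g-1}A(\tau).$$

On $F$ we use (8). In all cases,

$$W(Z^N_\tau)-W(z)\le\Delta:=K^{d-g}\Big(-1+\frac{A(\tau)}K\Big)+K^d\big(1+A(\tau)\big)\mathbb I_F .$$

By (7),

$$\mathbf E\Delta\le-\tfrac34K^{d-g}+\tfrac14\le-\tfrac12,\qquad |\Delta|\le2K^d\big(1+A(t_{k_0})\big). \tag{9}$$

### Step 4: iteration

Since $\xi_\tau=o$, we can repeat Step 3 with the subsequent Poisson points until a step ends with $Z^N=0$. By (9) and optional stopping, the expected number of steps is at most $2W(z)$. Each step has conditional mean duration at most $h$. So the hitting time $\zeta_N$ of $(o,0)$ satisfies

$$\mathbf E_{(o,z)}\zeta_N\le2hK^d|z|. \tag{10}$$

Suppose $\xi$ is exponentially stable. The variable $\Delta'=\Delta+\tau/(4h)$ has mean at most $-1/4$. Also

$$|\Delta'|\le\Theta:=2K^d\big(1+A(t_{k_0})\big)+t_{k_0}/(4h),$$

and $\Theta$ has an exponential moment. For all sufficiently small $\theta>0$, uniformly in $N$ and $z$,

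$$\mathbf Ee^{\theta\Delta'}\le1-\theta/4+\theta^2\,\mathbf E[\Theta^2e^{\theta\Theta}]\le1.$$

Hence $\exp\big(\theta W(Z^N_t)+\theta t/(4h)\big)$, sampled at the ends of the steps, is a supermartingale. It follows that

$$\mathbf E_{(o,z)}e^{\theta\zeta_N/(4h)}\le e^{\theta K^d|z|}. \tag{11}$$

On any bounded time interval, $Z^N=Z$ for all large $N$. By Fatou's lemma, (10) and (11) hold for the unconfined chain.

Finally, start at $(o,0)$ and run until $t_1$. Then $\xi_{t_1}=o$ and $|Z_{t_1}|\le A(t_1)$. By (10), the first time $t\ge1$ at which the chain is at $(o,0)$ has finite mean. In the exponentially stable case, (11) with small $\theta$ gives it an exponential moment. This proves Proposition 8. ∎

## 4. Proof of Theorem 1

### Part (a)

Choose $0<\varepsilon<\Gamma_S$, take $L$ from Proposition 8, and write $J_r(x)=J_r(x,L)$. By (3) there is a $k\ge1$ such that $\max_rJ_r(x)\ge\varepsilon$ for all $x\ge k\mathbf 1$. Define

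$$\mathcal A=\{x\ge k\mathbf 1:\ J_r(x)<\varepsilon\text{ for every }r\text{ with }x_r>k\}.$$

This set contains $k\mathbf 1$, and by (3) it is closed under coordinatewise maxima. So it contains a nondecreasing sequence $a^m$ converging to its coordinatewise supremum $a$, which may have infinite entries.

By the choice of $k$, each $a^m$ has a coordinate equal to $k$. Therefore $I=\{r\in T:a_r<\infty\}$ is nonempty. We may assume that $a^m_I=a_I$ for all $m$.

Let $w\in\mathbb Z_+^I\setminus\{0\}$, extended by zero to $T$. Then $a^m+w\notin\mathcal A$, so some $r$ satisfies $a_r^m+w_r>k$ and $J_r(a^m+w)\ge\varepsilon$. This $r$ has $w_r>0$, since otherwise (3) would give $J_r(a^m+w)\le J_r(a^m)<\varepsilon$.

For $r\in I$ define

$$\psi^m_r(u,w)=\phi_r(u,a^m+w)\,\mathbb I\{w_r>0\}.$$

The confined chains for $\psi^m$ are translates of those for $\phi$ with the classes in $T\setminus I$ frozen at their floor. Freezing lowers the ceiling, so it can only increase unused service. Hence $\psi^m$ satisfies (4). By Lemma 6, so does the pointwise limit

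$$\psi_r(u,w)=\phi_r^{S\cup I}(u,a_I+w)\,\mathbb I\{w_r>0\}.$$

By Proposition 8, the network $(\xi,Z)$ with rates $\psi$ is stable, and exponentially stable if $\xi$ is. Since $\phi_s^S\le\phi_s^{S\cup I}$ for $s\in S$, the chain $(\xi,a_I+Z)$ dominates $X^{S\cup I}$. Lemma 5 gives the result with $S'=S\cup I$.

### Part (b)

Sufficiency follows by applying (a) at most $d$ times, starting from $\emptyset$.

For necessity, suppose the return time of $X$ to a state $n^*$ has a finite exponential moment of order $c>0$. Every $n\ge n^*$ can be reached from $n^*$ by arrivals alone. So the hitting time $H^*$ of $n^*$ satisfies $\mathbf E_ne^{cH^*}<\infty$ for all such $n$.

Let $S\ne R$ be stable. Fix $L$, and take $x\in\mathbb Z_+^T$ with $x_r>n_r^*$ for all $r\in T$. Let $\tilde X$ be the original network, with rates $\phi$ for all classes, with its $T$-coordinates confined to $[x,x+L\mathbf 1]$. Its $S$-coordinates are dominated by $\xi$, so it has a stationary law $\tilde\pi_x$. Its suppressed departures occur at rate

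$$q_x(u,z)=\sum_{r\in T}\phi_r(u,z)\,\mathbb I\{z_r=x_r\}.$$

Start $\tilde X$ at $(0,x)$ and $X$ at $n=n^*\vee(0,x)$. Until the first suppressed departure we have $X\ge\tilde X$, and hence $X\ne n^*$. By the Feynman–Kac formula and Jensen's inequality,

$$\mathbf P_n(H^*>t)\ge\mathbf E\exp\Big(-\int_0^tq_x(\tilde X_s)\,ds\Big)\ge\exp\Big(-\int_0^t\mathbf Eq_x(\tilde X_s)\,ds\Big).$$

Letting $t\to\infty$ gives $\tilde\pi_x(q_x)\ge c$.

Any sequence $x^k\to\infty$ has a subsequence along which the shifted rates $\phi(u,x^k+w)$ converge pointwise. For classes in $S$ the limit is $\phi^S(u)$. By Lemma 6, the translates of $\tilde\pi_{x^k}$ and of $\pi_{[x^k,x^k+L\mathbf 1]}$ have the same limit. Thus

$$\liminf_{x\to\infty}\sum_{r\in T}J_r(x,L)\ge c$$

for every $L$, and $\Gamma_S\ge c/|T|>0$. ∎

## 5. Proof of Theorem 2

Let $B=[x,x+L\mathbf 1]$. In stationarity, accepted arrivals balance actual departures, so

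$$\pi_B(\phi_r)-J_r(x,L)=\lambda_r\,\pi_B(z_r<x_r+L)\le\lambda_r .$$

Therefore

$$J_r(x,L)\ge\sum_u\pi^S(u)\min_{z\in B}\phi_r(u,z)-\lambda_r .$$

Fatou's lemma gives (a). Under slow variation, dominated convergence gives $\Gamma_S\ge\gamma_S$. Clearly $\Gamma_S\ge0$.

For the reverse inequality in (b), choose $x^k\to\infty$ realising the lower limit in $\gamma_S$, and such that $\phi_r(u,x^k)\to\beta_r(u)$ for all $u$ and $r\in T$. Then

$$\gamma_S=\max_{r\in T}\big(\pi^S(\beta_r)-\lambda_r\big).$$

By slow variation and Lemma 6, $J_r(x^k,L)$ converges to a limit $j_r(L)$. This limit is the stationary rate of suppressed departures in a single queue on $\{0,\dots,L\}$, with arrival rate $\lambda_r$ and service rate $\beta_r(\xi_t)$.

For this stationary queue, let $Q(t)$ be the number of attempted departures minus the number of arrival points in $(0,t]$. Let $P(t)$ be the number of all its Poisson points in $(0,t]$. The laws of $Q$ and $P$ do not depend on $L$.

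If $P(t)<L$, the queue cannot visit both $0$ and $L$ during $[0,t]$. In that case it suppresses at most $\sup_{s\le t}Q(s)$ departures. Hence

$$t\,j_r(L)\le\mathbf E\sup_{s\le t}Q(s)+\mathbf E[P(t);P(t)\ge L].$$

By the ergodic theorem, $Q(t)/t\to\pi^S(\beta_r)-\lambda_r$ almost surely. Also $\sup_{s\le t}|Q(s)|\le P(t)$, which gives uniform integrability after division by $t\ge 1$. Letting $L\to\infty$ and then $t\to\infty$ yields

$$\limsup_{L\to\infty}j_r(L)\le\big(\pi^S(\beta_r)-\lambda_r\big)^+.$$

So $\Gamma_S\le\max(\gamma_S,0)$. ∎

## 6. Proof of Theorem 3

Regularity is used only to show that a local pattern of rates seen at infinity persists along a thick track. Write $\phi_T=(\phi_r)_{r\in T}$.

**Lemma 9.** *If $\phi$ is regular at $S$, there is a finite set $V\subset\{1,2,\dots\}^T$ with the following property.*

*Suppose $x^k\to\infty$, and $\phi_T(u,x^k+w)\to\beta(u,w)$ for all $(u,w)$ in a finite set $\mathcal Q$. Then there are $v\in V$, $\alpha>0$ and integer vectors $y^j$, defined for large $j$, with $y^{j+1}\le y^j+v$ and*

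$$y^j-iv\to\infty,\qquad \phi_T(u,\,y^j-iv+w)\to\beta(u,w)\quad\text{for }(u,w)\in\mathcal Q,$$

*as $j\to\infty$, uniformly over integers $0\le i\le j^\alpha$.*

*Proof.* **(R1).** Take $V=\{\mathbf 1\}$, $y^j=j\mathbf 1$ and $\alpha=1/2$.

**(R2).** Take $V=\{\mathbf 1\}$. We use three standard facts [9, Chapter 2].

* A point in the closure of a semialgebraic set is the endpoint of a continuous semialgebraic curve in that set.
* A semialgebraic function of one variable is eventually monotone.
* If such a function tends to $0$ or to $\infty$, it does so at least as fast as some power.

Let $f$ be the vector of the finitely many semialgebraic functions corresponding to $\mathcal Q$. By slow variation, $\beta$ does not depend on $w$, and $f(x^k)\to\beta$. The function

$$\omega(t)=\sup\{\|f(z)-f(z')\|_\infty: z,z'\ge t\mathbf 1,\ \|z-z'\|_\infty\le1\}$$

is finite and semialgebraic for large $t$, and tends to $0$. So $\omega(t)=O(t^{-a})$ for some $a\in(0,1]$.

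The point $(0,\beta)$ lies in the closure of $\{((1/z_r)_{r\in T},f(z)):z\ge\mathbf 1\}$. Hence there is a continuous semialgebraic curve $z(t)\to\infty$ with $f(z(t))\to\beta$. Its coordinates are eventually increasing. Parametrise it by $t=\sum_rz_r$. Each coordinate is then 1-Lipschitz, and $\min_rz_r(t)\ge t^c$ for some $c>0$ and all large $t$.

Put $y^j=\lfloor z(j)\rfloor$ and $\alpha=ac/2$. The segment from $z(j)$ to $y^j-i\mathbf 1+w$ has length $O(j^\alpha)$, and for large $j$ it lies above $(j^c/2)\mathbf 1$. Along it, $f$ changes by $O(j^{\alpha-ac})=o(1)$.

**(R3).** Let $\ell_1,\dots,\ell_m$ be the parts of the given affine functions that are linear in $z$. For each sign pattern of $(\ell_1,\dots,\ell_m)$ attained on $\{1,2,\dots\}^T$, put one vector attaining it into $V$.

Pass to a subsequence along which each integer sequence $\ell_b(x^k)$ is constant, tends to $+\infty$, or tends to $-\infty$. For large $k$, the vector $x^k-x^1$ is strictly positive, and $\ell_b(x^k-x^1)$ is zero, positive or negative accordingly. Choose $v\in V$ with this sign pattern, and put $y^j=x^1+jv$ and $\alpha=1/2$.

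For $(u,w)\in\mathcal Q$ and large $j$ and $k$, each affine function has the same sign at $(u,y^j-iv+w)$ as at $(u,x^k+w)$. ∎

### Part (a)

By monotonicity we may take $\lambda'=\lambda+\eta\mathbf 1_T$ with $\eta>0$. Construct the corresponding network $X'$ by adding independent *extra* arrival points, of rate $\eta$, for each class in $T$.

**Bursts.** For $v\in V$, cut the sequence of all Poisson points into consecutive blocks of $|v|$ points. Call a block a *$v$-burst* if it consists of exactly $v_r$ extra arrivals of class $r$, for each $r\in T$. The blocks are i.i.d., so $v$-bursts occur at a positive long-run rate. Let $3\rho$ be the minimum of these rates over the finite set $V$.

**A finite comparison chain.** Since $\Gamma_S=0$, there are $L$ and $x^k\to\infty$ with $\sum_rJ_r(x^k,L)\le\rho/2$. We may assume that $\phi_T(u,x^k+w)\to\beta(u,w)$ pointwise.

Let $(\xi',Z')$ be the chain confined to $\mathcal Q=[0,N]^S\times[0,L]^T$ that ignores the extra arrivals and attempts departures at rates

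$$\min\big(M,\phi^S_s(u)+1/N\big)\quad(s\in S),\qquad \min\big(M,\beta_r(u,w)+1/N\big)\quad(r\in T). \tag{12}$$

Its $S$-part is dominated by $\xi$. Apply Lemma 6 once as $k\to\infty$ and once as $N\to\infty$; the limit chain is the same. We can thus fix $N$ so that the stationary rate of suppressed departures of $Z'$ is less than $\rho$. Take $v$, $\alpha$ and $y^j$ from Lemma 9 for this $\mathcal Q$.

**A debt process.** Let $Y_t$ be the number of suppressed departures of $Z'$ by time $t$, plus $\lfloor\rho t\rfloor$, minus the number of completed $v$-bursts. Put

$$D_t=\sup_{s\le t}(Y_t-Y_s).$$

Thus $D$ rises by one at each suppressed departure and at each jump of $\lfloor\rho t\rfloor$. It falls by one, if positive, at the end of each burst.

The long-run drift of $Y$ is at most $-\rho$. Both random counts are additive functionals of finite chains with one closed class. By the Poisson equation, each is the sum of a linear function, a bounded process, and a martingale with bounded jumps and bounded jump rate. The exponential martingale inequality therefore gives constants $C,c>0$ with

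$$\mathbf P(Y_n-Y_m\ge b)\le Ce^{-c(b+n-m)}\qquad(0\le m\le n,\ b\ge0).$$

The number of Poisson points in $[n,n+1]$ is almost surely $O(\log n)$. The Borel–Cantelli lemma now gives $D_t=O(\log t)$ almost surely.

Put $j(t)=j_0+\lfloor\rho t\rfloor$. Since $D$ does not depend on $j_0$, the event

$$E=\{D_t\le j(t)^\alpha\text{ for all }t\ge0\}$$

has positive probability when $j_0$ is large.

**Comparison.** Define

$$\underline X_t=\big(\xi'_t,\ y^{j(t)}-D_tv+Z'_t\big).$$

Take $j_0$ large. By Lemma 9 and the definition of $\phi^S$, on $E$ the process $\underline X$ stays in $\mathbb Z_+^R$, and each $\phi_r(\underline X_t)$ is at most the corresponding rate in (12).

We claim that, on $E$, $X'_0\ge\underline X_0$ implies $X'_t\ge\underline X_t$ for all $t$. There are four cases.

1. An ordinary arrival increases $X'$ at least as much as $\underline X$.
2. Suppose $X'_r=\underline X_r$ and class $r$ departs in $X'$. By (1) and (12), the comparison chain also attempts a departure. Either its coordinate $r$ falls, or $r\in T$ and $D$ rises. Since $v\ge\mathbf 1$, in both cases $\underline X_r$ falls by at least one.
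3. When $j(t)$ rises, so does $D$. Since $y^{j+1}\le y^j+v$, the process $\underline X$ does not increase.
4. An extra arrival increases $\underline X$ only if it completes a burst. Over that burst, $X'$ has gained $v$ and $\underline X$ has gained at most $v$.

Thus, on $E$, all $T$-coordinates of $X'$ tend to infinity. Every state leads to a state above $\underline X_0$, so every state is transient.

### Parts (b) and (c)

For (b), lower each $\lambda_r$, $r\in T$, by a small amount. This leaves $\pi^S$ unchanged and keeps $\gamma_S<0$. Then $\Gamma_S=0$ by Theorem 2, and (a) applies.

For (c), exponential stability on $\mathcal E$ is Theorem 1. If $\lambda\notin\overline{\mathcal E}$, then $\lambda-\eta\mathbf 1\notin\mathcal E$ for small $\eta>0$, and (a) gives transience at $\lambda$.

By Lemma 5, $\mathcal E$ is a decreasing set. Its boundary in $(0,\infty)^R$ therefore meets each line parallel to $\mathbf 1$ at most once, and so has measure zero. ∎

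## 7. The equality case: proof of Theorem 4

In the network $X^{S\cup\{r\}}$, equality gives $\Gamma_S=0$ by Theorem 2. Theorem 1(b) then excludes exponential stability.

For the counterexample, take $R=\{1,2\}$, $\lambda_1=\lambda_2=1$, and

$$\phi_1(n)=\big(2+g(n_2)\big)\,\mathbb I\{n_1>0\},\qquad \phi_2(n)=2\,\mathbb I\{n_1=0,\ n_2>0\},\qquad g(k)=\frac5{1+k}.$$

The rates are bounded. Each is nondecreasing in its own coordinate and nonincreasing in the other, as [1] requires. The chain is irreducible.

The network $X^{\{1\}}$ is an $M/M/1$ queue with load $1/2$. Hence $m_2^{\{1\}}=2\cdot\frac12=\lambda_2$, which is the equality case.

Let $\mathcal L$ be the generator, and put $f(n)=|n|^2-5n_1+7>0$. For $n\ne0$,

$$\mathcal L|n|^2=4-g(n_2)(2|n|-1)\,\mathbb I\{n_1>0\},\qquad \mathcal Ln_1=1-(2+g(n_2))\,\mathbb I\{n_1>0\}.$$

If $n_1=0$, then $\mathcal Lf=-1$. If $n_1>0$, then $g(n_2)\ge5/|n|$, so for $|n|\ge60$,

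$$\mathcal Lf=9-g(n_2)(2|n|-6)\le-1+\frac{30}{|n|}\le-\frac12 .$$

By Foster's criterion, the chain is positive recurrent. ∎

With $g\equiv0$ instead, $|X|$ is a symmetric random walk reflected at $0$, and $X$ is null recurrent. The two networks have the same limits as $n_2\to\infty$. So the data entering (2) cannot decide positive recurrence at equality.

## 8. Two applications

### Sharing in the presence of a priority class

Let $R=\{0,1,\dots,k\}$ with $k\ge2$. Take $\phi_0=\mu\,\mathbb I\{n_0>0\}$ with $\mu>\lambda_0$, and

$$\phi_r(n)=\frac{c_r(n_0)\,n_r}{\sum_{s=1}^ka_{rs}n_s},\qquad 1\le r\le k,$$

with $0/0=0$. Here $a_{rs}>0$, and each $c_r$ is positive and nonincreasing. The recursions of [1, 2] cannot get past $S=\{0\}$.

Let $\bar c_r$ be the mean of $c_r$ under the geometric law $\pi^{\{0\}}$. Let $\varrho$ be the spectral radius of the matrix $(\lambda_ra_{rs}/\bar c_r)$. Then *the network is exponentially stable if and only if $\varrho<1$, and it is transient if $\varrho>1$.*

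Indeed, a stable set not containing $0$ has $\Gamma_S\ge\mu-\lambda_0>0$ by Theorem 2(a). A set with $\{0\}\subsetneq S\ne R$ is unstable, because $\phi_r^S=0$ for $r\in S\setminus\{0\}$. At $S=\{0\}$, condition (R2) holds and

$$\gamma_S=\inf_{z\in(0,\infty)^k}\max_r\Big(\frac{\bar c_rz_r}{\sum_sa_{rs}z_s}-\lambda_r\Big).$$

By the Collatz–Wielandt formula, this has the sign of $1-\varrho$. Theorems 1–3 give the claim.

### Efficient controls on arbitrary topologies

Return to the model of [1], with $\phi_r=\mu_rb_r$ and $\kappa_r=\lambda_r/\mu_r$. There are finitely many resources $j$, with finite capacities $c_j$ and incidence coefficients $a_{jr}\in\{0,1\}$.

For two classes, [1, Section 2] proves stability of Pareto efficient controls under which a class of bounded size eventually yields to a large one. The extension to three or more classes is left open there. For monotone, slowly varying controls we obtain such a result on every topology.

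**Corollary 10.** *Suppose $\sum_ra_{jr}\kappa_r<c_j$ for all $j$, and $\phi$ satisfies (1) and is slowly varying at every $S\ne R$. Suppose also that the large classes asymptotically fill some resource: for every $S\ne R$ and every $u$,*

$$\lim_{z\to\infty}\min_j\Big(c_j-\sum_{r\in T}a_{jr}b_r(u,z)\Big)=0.$$

*Then the network is exponentially stable.*

*Proof.* Let $S\ne R$ be stable. Choose $z^k\to\infty$ realising $\gamma_S$, with $b_T(u,z^k)\to\beta(u)$ for all $u$. By (1), $\beta$ is nonincreasing. So $\beta^*=\lim_{m\to\infty}\beta(m\mathbf 1)$ exists, and $\beta^*\le\beta(u)$ for all $u$.

By hypothesis, $\sum_{r\in T}a_{jr}\beta_r^*=c_j$ for some $j$. Hence $\beta^*_r>\kappa_r$ for some $r\in T$, and so $\gamma_S>0$. Apply Theorems 2 and 1. ∎
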